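\documentclass[prl,10pt,letterpaper,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{All-Versus-Nothing Violation of Local Realism with the Minimal Number of Yes-No Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a two-photon all-versus-nothing proof of Bell's theorem in which one observer uses only six yes-no measurements. We prove that five never suffice, whatever the state, the dimension and the measurements of the other observer. The minimum was previously known only to lie between four and nine. This completes the trade-off between settings and outcomes: an observer with $M$ settings of $D$ outcomes each can take part in a two-party all-versus-nothing proof if and only if $M\geq3$, $D\geq2$ and $MD\geq12$. The new proof can be tested with linear optics.
\end{abstract}

\maketitle

Bell's theorem \cite{Bell} rules out the local completion of quantum mechanics (QM) sought by Einstein, Podolsky and Rosen \cite{EPR}. In its all-versus-nothing (AVN) form \cite{GHZ,Mermin}, the conflict with local realism (LR) involves only predictions made with certainty: every way of assigning results in advance to the local measurements produces some event of quantum probability zero. Two observers are enough for such a conflict \cite{Cabello,Chen}. Yang \textit{et al.} \cite{Yang} and Cinelli \textit{et al.} \cite{Cinelli} tested it with photon pairs entangled in polarization and path. In the test of Ref.~\cite{Yang}, each observer has three devices with four outcomes each, which give access to nine two-valued variables. Two-party AVN proofs are equivalent to pseudo-telepathy games and to correlations with no local part \cite{Liu}.

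How little can be asked of one of the two observers? Two settings are never enough \cite{GMS}. Zambrini Cruzeiro and Cabello recently excluded three settings with three outcomes \cite{ZC}. Four settings with three outcomes do suffice, as shown by Renner \textit{et al.} \cite{Renner}. This leaves the most elementary case, in which each measurement answers a single yes-no question. Both observers cannot be so restricted, but one of them can \cite{CHTW}. The smallest number of questions we know of in the literature is nine, one for each entry of the Peres-Mermin square \cite{Peres,Mermin2,CHTW}, and the lower bound that follows from Ref.~\cite{ZC} is four. Here we show that the minimum is exactly six, and that it is attained with the two-photon state of Ref.~\cite{Yang}.

That state is
\begin{equation}
|\Psi\rangle=|\Psi^{-}\rangle_{pol}\otimes|\Psi^{-}\rangle_{path},
\end{equation}
a singlet in polarization times a singlet in path, with one photon held by Alice and the other by Bob. Let $x,y,z$ be the Pauli operators for the polarization of a photon, and $s_{1},s_{2},s_{3}$ those for its path. Define
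\begin{equation}
X_{j}=xs_{j},\quad Y_{j}=ys_{j},\quad Z_{j}=zs_{j}\qquad(j=1,2,3).
\end{equation}
Each singlet is anticorrelated in every direction, so each of these nine operators $O$ satisfies $O_{A}|\Psi\rangle=O_{B}|\Psi\rangle$. Let $(j,k,l)$ denote a cyclic permutation of $(1,2,3)$. Then $Y_{l}$ commutes with $Z_{j}$, $Z_{k}$, $X_{j}$ and $X_{k}$, and
\begin{equation}
Z_{j}X_{k}=-Y_{l},\qquad Z_{k}X_{j}=Y_{l}. \label{rel}
\end{equation}
The nine operators form a Peres-Mermin square. We shall remove $Y_{1},Y_{2},Y_{3}$ from Alice's side.

In each run Alice measures just one of the six observables $X_{j},Z_{j}$ and records one bit. Bob has six settings $(l,r)$, with $l=1,2,3$ and $r=\pm1$. In the setting $(l,r)$ he measures $Y_{l}$, with result $t$. He also measures $Z_{j}$ if $t=r$, or $Z_{k}$ if $t=-r$, and calls this second result $b$. Since $Z_{j}$ and $Z_{k}$ commute with $Y_{l}$, this is one projective measurement with four outcomes $(t,b)$. By Eq.~(\ref{rel}), the outcome also fixes $X_{k}=-tb$ in the first case and $X_{j}=tb$ in the second. QM therefore predicts with certainty the following results for Alice, whichever of the listed observables she chooses:
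\begin{align}
t=r:&\qquad Z_{j}=b,\quad X_{k}=-rb,\label{p1}\\
t=-r:&\qquad Z_{k}=b,\quad X_{j}=-rb.\label{p2}
\end{align}

These predictions cannot be reproduced by LR. Let $m(\Lambda)=\pm1$ be the predetermined result of Alice's observable $\Lambda$. Each setting of Bob also has a predetermined outcome $(t,b)$. Whatever that outcome is, Eqs.~(\ref{p1}) and (\ref{p2}) require
\begin{equation}
m(Z_{j})m(X_{k})=-r\quad\text{or}\quad m(Z_{k})m(X_{j})=-r .
\end{equation}
This must hold for both values of $r$, so the two products have opposite signs. Taking $l=3,1,2$ gives
\begin{gather}
m(Z_{1})m(X_{2})m(Z_{2})m(X_{1})=-1,\nonumber\\
m(Z_{2})m(X_{3})m(Z_{3})m(X_{2})=-1,\label{lr}\\
m(Z_{3})m(X_{1})m(Z_{1})m(X_{3})=-1.\nonumber
\end{gather}
Each value occurs twice on the left, so the product of the three equations reads $1=-1$. Six yes-no measurements thus give an AVN proof.

No non-contextuality assumption enters. Alice never measures two of her observables together, and no relation is assumed between the outcomes of different settings of Bob. In particular, $t$ may take different values in the settings $(l,+1)$ and $(l,-1)$. Up to a unitary transformation, Bob's basis vectors are among the 24 rays of Peres \cite{Peres2}. Each of his bases takes two vectors from a row of the square and two from a column, and this is what allows $Y_{l}$ to be dropped on Alice's side.

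All these measurements can be made deterministically with linear optics. Alice analyzes polarization and path separately and keeps the product of the two results, so she needs no joint polarization-path analyzer. Bob first interferes the two paths so that they become the eigenmodes of $s_{l}$, and converts the eigenstates of $y$ into horizontal and vertical polarization. He then overlaps the paths on a polarizing beam splitter, whose output port reveals $t$. Within each port the remaining qubit is the polarization, and wave plates followed by a second polarizing beam splitter measure $Z_{j}$ or $Z_{k}$ on it. This is essentially apparatus c of Ref.~\cite{Yang}, with the analyzers in its two ports set differently.

Imperfect correlations are handled by a Bell inequality. For Bob's setting $(l,r)$, let $C_{lr}^{\pm}=b$ if $t=\pm r$, and $C_{lr}^{\pm}=0$ otherwise. Put
\begin{equation}
\mathcal{O}=\sum_{l,r}\left[(Z_{j}-rX_{k})\,C_{lr}^{+}+(Z_{k}-rX_{j})\,C_{lr}^{-}\right].
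\end{equation}
For predetermined results, each of the six brackets equals $2$ if the corresponding prediction holds and is at most $0$ otherwise. At least one prediction fails, so
\begin{equation}
\langle\mathcal{O}\rangle_{LR}\leq10,\qquad\langle\Psi|\mathcal{O}|\Psi\rangle=12 .
\end{equation}
The value $12$ is the largest allowed by no-signaling. If $|\Psi\rangle$ is mixed with white noise at visibility $V$, then $\langle\mathcal{O}\rangle=12V$, and LR is violated for $V>5/6$.

We now show that six is the minimum. Let Alice have five measurements with results $\pm1$; fewer are covered by repeating one of them. Following the link between AVN proofs and state exclusion \cite{CFS,Renner}, consider this task. Bob is given a list $v\in\{\pm1\}^{5}$. He makes a measurement that depends on $v$ and announces an index $i$, claiming that Alice's $i$th measurement would give $v_{i}$. Let $e(v,i)$ be the probability that he announces $i$ and that Alice, making this measurement, finds $-v_{i}$. The total error is $\varepsilon=\sum_{v,i}e(v,i)$. We shall prove that \emph{there is an absolute constant $\varepsilon_{0}>0$ such that}
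\begin{equation}
\varepsilon\geq\varepsilon_{0} \label{main}
\end{equation}
\emph{for every state on $\mathcal{H}_{A}\otimes\mathcal{H}_{B}$, in any dimension, and for all generalized measurements of Alice and Bob.}

To see that this excludes an AVN proof, let $p(a,c|i,\beta)$ be any quantum correlation in which Alice has five yes-no settings $i$. Bob may have any finite numbers of settings $\beta$ and outcomes $c$. Define
\begin{equation}
q_{v}=\min_{\beta}\sum_{c}\min_{i}p(-v_{i},c|i,\beta).
\end{equation}
By choosing the minimizing $\beta$ and announcing the minimizing $i$, Bob achieves $\varepsilon=\sum_{v}q_{v}$. Hence $q_{v}\geq\varepsilon_{0}/32$ for some $v$. Consider the local model in which Alice answers $-v_{i}$ and Bob answers $c$ with probability proportional to $\min_{i}p(-v_{i},c|i,\beta)$. It never produces a forbidden event, so there is no AVN proof. Moreover, $q_{v}$ times this model is bounded above by $p$ entry by entry. The local content \cite{EPR2} of every such correlation is therefore at least $\varepsilon_{0}/32$.

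Suppose that Eq.~(\ref{main}) is false. Then for each $n=1,2,\ldots$ there is a strategy with $\varepsilon<n^{-2}$. Truncating the state and compressing the measurements, we may take it to be finite dimensional. Next we dilate Alice's measurements to projective ones, add a little white noise, give a purifying system to Bob, and dilate his measurements. We may thus assume the following, still with $\varepsilon<n^{-2}$. The state $|\psi\rangle$ is pure, and Alice's reduced state $\rho$ is invertible. Her observables $A_{i}$ are Hermitian with $A_{i}^{2}=1$. For each $v$, Bob's measurement consists of orthogonal projectors $B_{i}^{v}$ that sum to $1$.

Write $\langle\cdot\rangle$ for the expectation in $|\psi\rangle$, and $o(1)$ for a number or vector that tends to zero as $n\rightarrow\infty$. Suppressing the dependence on $v$, set
\begin{equation}
Q_{i}=\tfrac12(1+v_{i}A_{i}),\quad P_{i}=1-Q_{i},\quad N=\sum_{i}v_{i}A_{i},
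\end{equation}
and $|\phi_{i}\rangle=B_{i}^{v}|\psi\rangle$. Since $e(v,i)=\|P_{i}\phi_{i}\|^{2}$, we have
\begin{equation}
|u_{i}\rangle\equiv Q_{i}|\phi_{i}\rangle=|\phi_{i}\rangle+o(1). \label{u}
\end{equation}

The first step turns Bob's success into an operator inequality on Alice's side. The operators $\sigma_{i}=\mathrm{Tr}_{B}|\phi_{i}\rangle\langle\phi_{i}|$ are positive and sum to $\rho$. Expanding $(Q_{i}-nP_{i})\sigma_{i}(Q_{i}-nP_{i})\geq0$ gives
\begin{equation}
\sigma_{i}\leq(1+n^{-1})Q_{i}\sigma_{i}Q_{i}+(1+n)P_{i}\sigma_{i}P_{i}.
\end{equation}
Define the positive operator
\begin{equation}
F=\sum_{v,i}\left[n^{-1}Q_{i}\sigma_{i}Q_{i}+(1+n)P_{i}\sigma_{i}P_{i}\right].
\end{equation}
It does not depend on $v$, and $\mathrm{Tr}F\leq32/n+(1+n)\varepsilon=o(1)$. Using $\sigma_{i}\leq\rho$, we obtain $\rho\leq\sum_{i}Q_{i}\rho Q_{i}+F$ for every $v$, that is,
\begin{equation}
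4\rho\leq5\rho+\sum_{i}A_{i}\rho A_{i}+4F+N\rho+\rho N. \label{rho}
\end{equation}

To remove $\rho$ we use the map $\mathcal{L}(G)=\frac12(G\rho+\rho G)$, familiar from the symmetric logarithmic derivative of estimation theory \cite{Helstrom}. Its inverse, $\mathcal{L}^{-1}(G)=2\int_{0}^{\infty}e^{-\tau\rho}Ge^{-\tau\rho}d\tau$, preserves positivity. Define an operator $\mu\geq5/2$, independent of $v$, by
\begin{equation}
2\mu-5=\mathcal{L}^{-1}\Big(\sum_{i}A_{i}\rho A_{i}+4F\Big). \label{mu}
\end{equation}
Applying $\mathcal{L}^{-1}$ to Eq.~(\ref{rho}) gives $\mu+N\geq2$ for every $v$. In particular this holds for the list obtained from $v$ by reversing $v_{i}$, which replaces $N$ by $N-4Q_{i}+2$. Therefore
\begin{equation}
T\equiv\mu+N\geq4Q_{i}\qquad\text{for all }v\text{ and }i. \label{T}
\end{equation}
For any real function $f$, multiplying $\mathcal{L}(2\mu-5)$ by $f(\mu)$ and taking the trace gives
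\begin{equation}
\sum_{i}\langle A_{i}f(\mu)A_{i}\rangle=\langle(2\mu-5)f(\mu)\rangle-4\,\mathrm{Tr}[Ff(\mu)]. \label{move}
\end{equation}
With $f=1$ we see that $\Delta\equiv\mu-5$ satisfies $\langle\Delta\rangle=o(1)$.

The second step shows that Eq.~(\ref{T}) must be nearly saturated on certain vectors. As in Ref.~\cite{ZC}, we sandwich a positive operator between test operators and average over the labels. Our test operator is
\begin{gather}
\Gamma=g-hN,\qquad g=1+\gamma,\qquad h=\tfrac15+\zeta,\nonumber\\
\gamma=-\frac{\Delta}{\mu+5},\qquad\zeta=-\frac{\Delta}{5(\mu+1)}.
\end{gather}
For orientation, $\rho\propto1$ and $F=0$ would give $\mu=5$ and $\Gamma=1-N/5$. In general $\|\gamma\|\leq1$, $\|\zeta\|\leq1/5$, $\mu g=5-5\gamma$ and $\mu h=1-\zeta$, so that
\begin{equation}
T\Gamma=5-\tfrac15N^{2}+(N-5)\gamma+(1-N)\zeta N. \label{TG}
\end{equation}
Since $\|N\|\leq5$, the operators $\Gamma$, $T\Gamma$ and
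\begin{equation}
W=\Gamma^{\dagger}T\Gamma-4\Gamma-4\Gamma^{\dagger}+4
\end{equation}
have norms bounded by absolute constants, however large $\mu$ may be.

Bob's projectors commute with $W$, so $\langle W\rangle=\sum_{i}\langle\phi_{i}|W|\phi_{i}\rangle$. By Eq.~(\ref{u}) we may replace $\phi_{i}$ by $u_{i}$ at a cost $o(1)$. Using $Q_{i}u_{i}=u_{i}$ and Eq.~(\ref{T}), we find
\begin{align}
\langle W\rangle=\sum_{i}\Big[&\|(T-4Q_{i})^{1/2}\Gamma u_{i}\|^{2}\nonumber\\
&+4\|Q_{i}(\Gamma-1)u_{i}\|^{2}\Big]+o(1). \label{sos}
\end{align}

On the other hand, we can average $W$ over the $32$ lists $v$. Terms containing one or three factors $N$ vanish, and $NGN$ averages to $\sum_{i}A_{i}GA_{i}$ for any fixed $G$. The average is thus
\begin{align}
\overline{W}={}&\mu g^{2}-8g+4+\sum_{i}A_{i}\mu h^{2}A_{i}\nonumber\\
&-\sum_{i}\left(gA_{i}hA_{i}+A_{i}hA_{i}g\right).
\end{align}
Here $gA_{i}hA_{i}=A_{i}hA_{i}+\gamma/5+\gamma A_{i}\zeta A_{i}$. Also, $(\gamma+A_{i}\zeta A_{i})^{2}\geq0$ gives
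\begin{equation}
-\gamma A_{i}\zeta A_{i}-A_{i}\zeta A_{i}\gamma\leq\gamma^{2}+A_{i}\zeta^{2}A_{i}.
\end{equation}
Hence $\overline{W}\leq f_{0}+\sum_{i}A_{i}f_{1}A_{i}$, where
\begin{align}
f_{0}&=\mu g^{2}-8g+4-2\gamma+5\gamma^{2}=1+\Delta-\frac{\Delta^{2}}{\mu+5},\nonumber\\
f_{1}&=\mu h^{2}-2h+\zeta^{2}=\frac{\mu-35}{25(\mu+1)}.
\end{align}
Since $\|f_{1}\|\leq1$, Eq.~(\ref{move}) yields $\langle\overline{W}\rangle\leq\langle f_{0}+(2\mu-5)f_{1}\rangle+o(1)$. All operators in this last expression are functions of $\mu$, and
\begin{equation}
f_{0}+(2\mu-5)f_{1}=\frac{4\Delta}{5}-\frac{18\mu-10}{25(\mu+1)}\,\frac{\Delta^{2}}{\mu+5}.
\end{equation}
The coefficient of $\Delta^{2}/(\mu+5)$ has magnitude at least $2/5$ for $\mu\geq5/2$. As $\langle\Delta\rangle=o(1)$, we conclude that
\begin{equation}
\langle\overline{W}\rangle\leq-\frac25\Big\langle\frac{\Delta^{2}}{\mu+5}\Big\rangle+o(1). \label{upper}
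\end{equation}
Comparing Eqs.~(\ref{sos}) and (\ref{upper}), we see that $\langle\Delta^{2}/(\mu+5)\rangle=o(1)$ and that, for all $v$ and $i$,
\begin{equation}
(T-4Q_{i})^{1/2}\Gamma u_{i}=o(1),\quad Q_{i}(\Gamma-1)u_{i}=o(1). \label{sat}
\end{equation}

The last step shows that saturation is contradictory. Both $\gamma^{2}$ and $(2\mu-5)\zeta^{2}$ are at most $\Delta^{2}/(\mu+5)$. It follows that $\gamma\psi=o(1)$ and, by Eq.~(\ref{move}) with $f=\zeta^{2}$, that $\zeta A_{i}\psi=o(1)$. Equation~(\ref{TG}) then gives
\begin{equation}
(T\Gamma-4)|\psi\rangle=\left(1-\tfrac15N^{2}\right)|\psi\rangle+o(1). \label{one}
\end{equation}
We also have $\psi=\sum_{i}u_{i}+o(1)$ and
\begin{equation}
(T\Gamma-4)u_{i}=(T-4Q_{i})\Gamma u_{i}+4Q_{i}(\Gamma-1)u_{i}. \label{two}
\end{equation}
Let $|\chi\rangle=B|\psi\rangle$, where $B$ is any of Bob's projectors, possibly for a different list. Because $0\leq T-4Q_{i}\leq T$ and $B$ commutes with $T$,
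\begin{equation}
\langle\chi|T-4Q_{i}|\chi\rangle\leq\langle T\rangle\leq10+o(1).
\end{equation}
By Eq.~(\ref{sat}) and the Cauchy-Schwarz inequality, the overlap of $\chi$ with the vector (\ref{two}) is therefore $o(1)$. Summing over $i$ and using Eq.~(\ref{one}), we get $\langle\chi|N^{2}-5|\psi\rangle=o(1)$ for every $v$.

Now $N^{2}-5=\sum_{i<j}v_{i}v_{j}(A_{i}A_{j}+A_{j}A_{i})$. Multiplying by $v_{i}v_{j}$ and averaging over $v$, with $\chi$ held fixed, isolates one term:
\begin{equation}
\langle\chi|A_{i}A_{j}+A_{j}A_{i}|\chi\rangle=o(1)\qquad(i\neq j). \label{anti}
\end{equation}
We have replaced $\psi$ by $\chi$ on the right, which is allowed because $B$ is a projector commuting with Alice's operators. Finally, fix $v$ and take $\chi=\phi_{i}$. Equation~(\ref{u}) says that $A_{i}\phi_{i}=v_{i}\phi_{i}+o(1)$, so Eq.~(\ref{anti}) gives $\langle\phi_{i}|A_{j}|\phi_{i}\rangle=o(1)$ for $j\neq i$. Therefore
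\begin{equation}
\langle N\rangle=\sum_{i}\langle\phi_{i}|N|\phi_{i}\rangle=\sum_{i}\|\phi_{i}\|^{2}+o(1)=1+o(1)
\end{equation}
for every $v$. This is impossible, since $N$ changes sign under $v\rightarrow-v$. Equation~(\ref{main}) is proved.

We can now answer the opening question for any common number of outcomes. Let Alice have $M$ settings with at most $D$ outcomes each, and leave the state and Bob's measurements free. Then \emph{an AVN proof exists if and only if}
\begin{equation}
M\geq3,\qquad D\geq2,\qquad MD\geq12. \label{class}
\end{equation}
Indeed, $D=1$ is trivially local, and $M\leq2$ is excluded by Ref.~\cite{GMS}. The other cases that violate Eq.~(\ref{class}) are $(M,D)=(3,2),(3,3),(4,2)$ and $(5,2)$. Theorem 1 of Ref.~\cite{ZC} states that every quantum correlation in which one party has three settings with at most three outcomes admits a deterministic local assignment avoiding all its zeros. This excludes the first two cases, and Eq.~(\ref{main}) excludes the last two.

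Conversely, adding settings or outcomes does no harm, so it is enough to realize $(3,4)$, $(4,3)$ and $(6,2)$. The first is the proof of Refs.~\cite{Cabello,Chen,Yang}. The second is obtained when Alice measures four mutually unbiased bases on a maximally entangled pair of qutrits, as shown in Ref.~\cite{Renner} using the exclusion criterion of Ref.~\cite{JRS}. The third is given by Eqs.~(\ref{p1}) and (\ref{p2}). In all three minimal cases Alice has exactly twelve outcomes in total.

In summary, six yes-no measurements on one side are necessary and sufficient for a two-party AVN violation of LR. The six can be measured on the polarization-path entangled photons of Ref.~\cite{Yang}, with no joint analyzer for Alice. With five, every quantum correlation has a local part whose weight is bounded below independently of the state, the dimension and the other observer's measurements. The simplification for Alice has a price: Bob uses six settings instead of three, and our inequality needs a visibility above $5/6$, compared with $7/9$ for the inequality tested in Ref.~\cite{Yang}. We have not computed $\varepsilon_{0}$, and our lower bound is proved for tensor-product strategies and their limits, not for general commuting-operator ones. It would be interesting to know how few settings Bob can use when Alice has six yes-no measurements, and whether twelve outcomes remain necessary when her measurements have unequal numbers of outcomes.

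\begin{thebibliography}{99}
\bibitem{Bell} J. S. Bell, Physics \textbf{1}, 195 (1964).
\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. \textbf{47}, 777 (1935).
\bibitem{GHZ} D. M. Greenberger, M. A. Horne, and A. Zeilinger, in \textit{Bell's Theorem, Quantum Theory, and Conceptions of the Universe}, edited by M. Kafatos (Kluwer, Dordrecht, 1989).
\bibitem{Mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990).
\bibitem{Cabello} A. Cabello, Phys. Rev. Lett. \textbf{87}, 010403 (2001).
\bibitem{Chen} Z.-B. Chen, J.-W. Pan, Y.-D. Zhang, \v{C}. Brukner, and A. Zeilinger, Phys. Rev. Lett. \textbf{90}, 160408 (2003).
\bibitem{Yang} T. Yang, Q. Zhang, J. Zhang, J. Yin, Z. Zhao, M. \.{Z}ukowski, Z.-B. Chen, and J.-W. Pan, Phys. Rev. Lett. \textbf{95}, 240406 (2005).
\bibitem{Cinelli} C. Cinelli, M. Barbieri, R. Perris, P. Mataloni, and F. De Martini, Phys. Rev. Lett. \textbf{95}, 240405 (2005).
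\bibitem{Liu} Y. Liu, H. Y. Chung, E. Zambrini Cruzeiro, J. R. Gonzales-Ureta, R. Ramanathan, and A. Cabello, arXiv:2310.10600.
\bibitem{GMS} N. Gisin, A. A. M\'{e}thot, and V. Scarani, Int. J. Quantum Inf. \textbf{5}, 525 (2007).
\bibitem{ZC} E. Zambrini Cruzeiro and A. Cabello, arXiv:2611.36617.
\bibitem{Renner} M. J. Renner, E. P. Lobo, A. Konderak, R. Augusiak, and A. Ac\'{\i}n, arXiv:2604.26605.
\bibitem{CHTW} R. Cleve, P. H{\o}yer, B. Toner, and J. Watrous, arXiv:quant-ph/0404076.
\bibitem{Peres} A. Peres, Phys. Lett. A \textbf{151}, 107 (1990).
\bibitem{Mermin2} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 3373 (1990).
\bibitem{Peres2} A. Peres, J. Phys. A \textbf{24}, L175 (1991).
\bibitem{CFS} C. M. Caves, C. A. Fuchs, and R. Schack, Phys. Rev. A \textbf{66}, 062111 (2002).
\bibitem{EPR2} A. C. Elitzur, S. Popescu, and D. Rohrlich, Phys. Lett. A \textbf{162}, 25 (1992).
\bibitem{Helstrom} C. W. Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
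\bibitem{JRS} N. Johnston, V. Russo, and J. Sikora, Quantum \textbf{9}, 1622 (2025).
\end{thebibliography}

\end{document}
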